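\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{$\rhd$ Claim}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newenvironment{clproof}{\par\noindent\emph{Proof of the claim.}}{\hfill$\vartriangleleft$\par\medskip}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Mm}{\mathscr M}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\tw}{tw}

\title{First-order grid theorems for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gajarsk\'y, Pilipczuk and Toru\'nczyk conjectured that every graph class of unbounded clique-width first-order transduces subdivisions of all walls. We prove this, in a nearly optimal quantitative form, whenever clique-width grows polynomially. For every $\varepsilon>0$ there is one first-order transduction that, given a large $n$-vertex graph $G$ from a monadically dependent class, produces a subdivision of any subcubic graph with at most $\cw(G)/n^\varepsilon$ vertices. It follows that a monadically dependent class has clique-width $n^{o(1)}$ exactly when the weakly sparse graphs transduced from its $n$-vertex members have tree-width $n^{o(1)}$. We also prove the conjecture, with no assumption on growth, for the classes that do not transduce all tree-orders.
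\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

First-order transductions make it possible to study dense graphs through the sparse graphs that they encode. A basic test of this approach is whether it detects large clique-width. For sparse graphs, large tree-width is always witnessed by a subdivided wall \cite{RS}. Gajarsk\'y, Pilipczuk and Toru\'nczyk \cite{GPT} proposed the following dense counterpart, which we call the \emph{wall conjecture} (see also \cite{Pil}): \emph{a class has unbounded clique-width if and only if it transduces a class containing a subdivision of every wall}. Equivalently \cite{BNOS}, a class should have bounded clique-width as soon as all its weakly sparse transductions have bounded tree-width.

Courcelle and Oum \cite{CO} obtained grids from every class of unbounded clique-width, but their formulas use set quantifiers and parity. First-order results have required a decomposition of the graphs to be available. The conjecture holds for monadically stable classes of bounded twin-width, which are transduction-equivalent to sparse classes \cite{GPT}. Its analogue for linear clique-width holds within classes of bounded clique-width \cite{BO}. Our starting point is the theorem of Buffi\`ere, Lin, Ne\v set\v ril, Ossona de Mendez and Siebertz \cite{TOWS} that a class of tree-ordered weakly sparse graphs has bounded clique-width exactly when its sparsification has bounded tree-width. There, the tree is part of the structure.

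In this paper no decomposition is given. A class that is not monadically dependent transduces all graphs, so only monadically dependent classes are at stake. Our main result applies to all of them.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a transduction $\mathsf T_\varepsilon$ with the following property. Let $\Cc$ be a monadically dependent class of graphs, and let $G\in\Cc$ have $n\geq n_0(\Cc,\varepsilon)$ vertices. Then $\mathsf T_\varepsilon(G)$ contains a subdivision of every subcubic graph with at most $\cw(G)/n^\varepsilon$ vertices.
\end{thm}

The transduction does not depend on the class. The bound is best possible up to the factor $n^\varepsilon$: if $\Cc$ has bounded degree then, by locality, the subcubic outputs of a fixed transduction have tree-width $O(\cw(G))$, which rules out larger expanders.

We give two applications. The first concerns arbitrary classes.

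\begin{cor}\label{cor:walls}
Let $\alpha>0$. If the members of $\Cc$ have arbitrarily large induced subgraphs $G$ with $\cw(G)\geq |G|^\alpha$, then $\Cc$ transduces a class containing a subdivision of every subcubic graph, and in particular of every wall.
\end{cor}

The second shows that the conjectured duality holds once ``bounded'' is replaced by ``subpolynomial''.

\begin{thm}\label{thm:dual}
For a monadically dependent class $\Cc$, the following are equivalent:
\begin{enumerate}
\item $\cw(G)\le|G|^{o(1)}$ for $G\in\Cc$;
\item for every transduction $\mathsf T$ and every $t$, we have $\tw(H)\le|G|^{o(1)}$ for $G\in\Cc$ and $K_{t,t}$-free $H\in\mathsf T(G)$;
\item for every transduction $\mathsf T$, we have $\tw(H)\le|G|^{o(1)}$ for $G\in\Cc$ and subcubic $H\in\mathsf T(G)$.
\end{enumerate}
\end{thm}

By a different method, we remove the growth assumption for classes that do not encode tree-orders. These include all monadically stable classes.

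\begin{thm}\label{thm:exact}
Let $\Cc$ be a class of graphs that does not transduce all finite tree-orders. Then $\Cc$ has bounded clique-width if and only if all its weakly sparse transductions have bounded tree-width.
\end{thm}

We do not settle the wall conjecture itself. The classes not covered here are those that transduce all tree-orders and have unbounded but subpolynomial clique-width.

Several ingredients have earlier sources. Theorem~\ref{thm:main} uses monadic dependence only through the neighborhood complexity bound of Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk \cite{NC}. Grouping vertices by their traces on a small net is a standard device from range searching \cite{HW,CW}. Drawing random paths from a concurrent flow goes back to Grohe and Marx \cite{GM,Marx}, and shortest paths were used to bound coloring numbers in \cite{HOQRS}. We combine the last two ideas by making all paths of the flow shortest for a \emph{common} vertex weighting. For Theorem~\ref{thm:exact} we adapt the iterated layering of Klein, Plotkin and Rao \cite{KPR}. The decompositions used there, and Lemma~\ref{lem:skel}, are close to the shallow ordered bicographs of Buffi\`ere and Ossona de Mendez \cite{BuO} and their models.

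\subsection{Structure of the paper}
The paper has three parts.

\noindent$\vartriangleright$ The first part proves Theorem~\ref{thm:main}. After the background in Section~\ref{sec:prelim}, we transduce a network of large tree-width (Section~\ref{sec:net}) and route definable paths in it (Section~\ref{sec:route}).

\noindent$\vartriangleright$ The second part proves Theorem~\ref{thm:exact}. Matrices of bounded height have definable sparse skeletons (Section~\ref{sec:height}). A coloring lemma (Section~\ref{sec:local}) is then used to bound the height (Section~\ref{sec:char}).

\noindent$\vartriangleright$ The third part derives Corollary~\ref{cor:walls} and Theorem~\ref{thm:dual}.

\part{Graphs of polynomial clique-width}

\section{Preliminaries}\label{sec:prelim}

\subsection{Model theory}
A \emph{transduction} takes a fixed number of copies of a structure, links the clones of each element, adds a fixed number of arbitrary unary predicates (\emph{colors}), and defines a new domain and new relations by fixed first-order formulas. We write $\mathsf T(G)$ for the set of its outputs on $G$. Transductions compose. A class $\Cc$ \emph{transduces} $\mathscr D$ if $\mathscr D\subseteq\mathsf T(\Cc)$ for some $\mathsf T$. It is \emph{monadically dependent} if it does not transduce all graphs \cite{BS}. A \emph{tree-order} is the ancestor relation of a rooted tree.

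The \emph{grid pattern} of order $n$ is $[n]\times[n]$ with the two relations ``same first coordinate'' and ``same second coordinate''. Its subsets encode all bipartite graphs, so a monadically dependent class does not transduce arbitrarily large grid patterns.

The \emph{trace} of a vertex $v$ on a set $U$ is $N(v)\cap U$.

\begin{thm}[\cite{NC}]\label{thm:NC}
If $\Cc$ is monadically dependent and $\eta>0$, there is $c$ such that the vertices of any $G\in\Cc$ have at most $c|U|^{1+\eta}$ traces on any nonempty $U\subseteq V(G)$.
\end{thm}

\subsection{Graph theory}
A class is \emph{weakly sparse} if it excludes some $K_{t,t}$ as a subgraph. A graph is \emph{subcubic} if its maximum degree is at most $3$.

All matrices are over $\mathbb F_2$. The \emph{cut-rank} $\rho_G(S)$ is the rank of the adjacency matrix between $S$ and $V(G)\setminus S$. A \emph{decomposition} of a set $V$ is a subcubic tree with leaf set $V$. Each of its edges defines a \emph{cut} $(S,V\setminus S)$. The \emph{rank-width} $\rw(G)$ is the minimum, over decompositions of $V(G)$, of the largest cut-rank of a cut.

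We have $\rw(G)\le\cw(G)<2^{\rw(G)+1}$ \cite{OS}. If, in some decomposition, each side of each cut has at most $m$ traces on the other side, then $\cw(G)\le2m$ \cite{Rao}. Transductions preserve bounded clique-width \cite{CE}, and weakly sparse classes of bounded clique-width have bounded tree-width \cite{GW}.

\begin{fact}\label{fact:sep}
Let $H$ be a graph and $V\subseteq V(H)$. There is a decomposition of $V$ such that, for each cut $(S,V\setminus S)$, some set of at most $\tw(H)+1$ vertices meets all paths of $H$ from $S$ to $V\setminus S$.
\end{fact}
\begin{proof}
Take an optimal tree-decomposition on a subcubic tree, in which each $v\in V$ has a private leaf whose bag contains $v$. Keep the subtree spanned by these leaves. The bag at either end of an edge is as required.
\end{proof}

A \emph{flow on} a nonempty set $W\subseteq V(H)$ is a probability distribution on the paths of $H$, each with a direction, for which the pair of ends is uniform on $W\times W$. One-vertex paths are allowed. The \emph{load} of a vertex is the probability that the path contains it. We use the following standard consequence of the approximate max-flow min-cut theorem for vertex capacities.

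\begin{thm}[\cite{LR,FHL}; see {\cite[Section 3]{Marx}}]\label{thm:flow}
Every graph of tree-width $k\geq2$ has a flow, on some set $W$, in which all loads are $O(\log k/k)$.
\end{thm}

\section{Sparsification}\label{sec:net}

\begin{defi}[Network]
A \emph{network} is a finite set with two partial unary functions and a symmetric irreflexive relation $D$. Its \emph{graph} consists of the edges of $D$ and the edges joining each element to its images.
\end{defi}

\begin{lem}\label{lem:net}
For every $\delta\in(0,1)$ there is a transduction with the following property. If $\Cc$ is monadically dependent and $G\in\Cc$ has $n\geq n_0(\Cc,\delta)$ vertices, then it produces from $G$ a network on $O_\delta(n)$ elements in which $D$ has maximum degree at most $n^{2\delta}$, and whose graph $H$ satisfies
\[\cw(G)\le n^{\delta/2}\tw(H).\]
\end{lem}
\begin{proof}
Let $V=V(G)$, let $A$ be the adjacency matrix of $G$, and put $\Delta=n^\delta$ and $m_i=n^{1-i\delta/2}$. Let $q$ be least with $m_q\le\Delta$; it depends only on $\delta$. By Theorem~\ref{thm:NC}, we may assume that
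\begin{equation}\label{eq:traces}
\text{there are at most $(|U|+1)\,n^{\delta/8}$ traces on any $U\subseteq V$.}
\end{equation}

\emph{Construction.} We define sets $X_i,Y_i\subseteq V$ of size at most $m_i$, starting from $X_0=Y_0=V$. Let $i<q$. Consider those sets $(N(x)\mathbin{\triangle}N(x'))\cap Y_i$, for $x,x'\in X_i$, that have at least $\Delta$ elements. In any family of such sets, some element hits a fraction at least $\Delta/m_i$ of the members. So a greedy choice gives a set $S_i\subseteq Y_i$ of size $O(m_i\log n/\Delta)$ hitting them all.

Choose a representative in $X_i$ for each trace of $X_i$ on $S_i$, and let $f_i(x)$ be the representative of $x$. Then $x$ and $f_i(x)$ disagree on fewer than $\Delta$ elements of $Y_i$. Let $B_i$ be the set of $y\in Y_i$ such that $A(x,y)\ne A(f_i(x),y)$ for at least $\Delta^2$ elements $x\in X_i$. Counting disagreements gives $|B_i|\le m_i/\Delta$.

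In the same way, let $g_i(x)\in X_i$ represent the trace of $x$ on $B_i$, and put $X_{i+1}=f_i(X_i)\cup g_i(X_i)$. For $y\in Y_i$, let $h_i(y)\in Y_i$ represent the trace of $y$ on $X_{i+1}$, and put $Y_{i+1}=h_i(Y_i)$. By \eqref{eq:traces}, both new sets have size $O(n^{\delta/4}m_i\log n/\Delta)$, which is at most $m_{i+1}$ for large $n$.

For $(x,y)\in X_i\times Y_i$, let $D_i(x,y)=1$ if $y\notin B_i$ and $A(x,y)\ne A(f_i(x),y)$, and let $D_i(x,y)=0$ otherwise. Then
\begin{equation}\label{eq:rec}
A(x,y)=D_i(x,y)+
\begin{cases}
A(f_i(x),h_i(y))&\text{if }y\notin B_i,\\
A(g_i(x),h_i(y))&\text{if }y\in B_i.
\end{cases}
\end{equation}
Let $D_q$ be the restriction of $A$ to $X_q\times Y_q$. Every row and column of every $D_i$ has at most $\Delta^2$ nonzero entries.

The domain of the network is the disjoint union of $V$ and all the sets $X_i$ and $Y_i$. The two functions send $v\in V$ to its copies in $X_0$ and $Y_0$. For $i<q$, they send $x\in X_i$ to $f_i(x),g_i(x)\in X_{i+1}$, and both send $y\in Y_i$ to $h_i(y)\in Y_{i+1}$. The relation $D$ is the union of the bipartite graphs $D_i$. Once the sets $X_i,Y_i,S_i,B_i$ and the sets of representatives are marked, fixed first-order formulas define this network on $2q+3$ copies of $G$.

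\emph{Width.} For $x\in V$ and a word $w\in\{f,g\}^i$ with $i\le q$, let $x_w\in X_i$ be obtained from the copy of $x$ in $X_0$ by applying the maps named by $w$. For $y\in V$, let $y_0\in Y_0$ be its copy and put $y_{i+1}=h_i(y_i)$. Let $w(y)\in\{f,g\}^q$ have the letter $g$ at step $i$ exactly when $y_i\in B_i$. Iterating \eqref{eq:rec} gives $A=\sum_w M_w$, a sum of fewer than $2^{q+1}$ matrices, where
\[
M_w(x,y)=
\begin{cases}
D_{|w|}(x_w,y_{|w|})&\text{if $w$ is a prefix of $w(y)$,}\\
0&\text{otherwise.}
\end{cases}
\]

Suppose $Z$ meets all paths of $H$ from $S\subseteq V$ to $V\setminus S$, and fix $w$. Call $x,\dots,x_w$ the trajectory of the row $x$, and $y,\dots,y_{|w|}$ the trajectory of the column $y$. If $x\in S$, $y\notin S$ and $M_w(x,y)=1$, these trajectories form a path, so one of them meets $Z$. Rows of $M_w$ whose trajectories contain the same element of $Z$ are equal. So are nonzero columns whose trajectories contain the same element of $Z$. Hence $M_w$ has rank at most $2|Z|$ on $S\times(V\setminus S)$. By Fact~\ref{fact:sep},
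\[\rw(G)\le2^{q+2}(\tw(H)+1).\]

A row of a matrix is determined by its entries on a column basis. By \eqref{eq:traces}, each side of a cut of rank $r$ therefore has at most $(r+1)n^{\delta/8}$ traces on the other side. Thus $\cw(G)\le2(\rw(G)+1)n^{\delta/8}$. As $\tw(H)\geq1$, the lemma follows for large $n$.
\end{proof}

\section{Definable routing}\label{sec:route}

The relation $D$ may have unbounded degree and large bicliques, so a transduction need not be able to select a given path of $H$. We first choose the paths with care. Given positive vertex weights, a \emph{geodesic} is a path of least total weight among the paths with the same ends.

\begin{lem}\label{lem:geo}
Every graph $H$ of tree-width $k\geq2$ has positive vertex weights $\omega$ and a flow, supported on geodesics, in which all loads are $O(\log|H|/k)$.
\end{lem}
\begin{proof}
Take $W$ from Theorem~\ref{thm:flow}. The flows on $W$ form a compact set. Choose one minimizing $\Phi=\sum_v e^{k\ell(v)}$, where $\ell(v)$ is the load of $v$. Theorem~\ref{thm:flow} gives $\Phi\le|H|\,k^{O(1)}$, which bounds the loads as claimed.

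Put $\omega(v)=e^{k\ell(v)}$. Let $P$ be in the support and let $P'$ have the same ends. Moving probability from $P$ to $P'$ preserves the distribution of the ends, and changes $\Phi$ at rate $k(\omega(P')-\omega(P))$. By minimality, $\omega(P')\geq\omega(P)$.
\end{proof}

\begin{lem}\label{lem:point}
Let $D$ be a spanning subgraph of a graph $H$ with positive vertex weights $\omega$. Let $U$ be the union of a family of geodesics of $H$, and suppose that each ball of radius $2$ in $D$ meets at most $b$ of them. Then $U$ has a coloring with $25b^2+5b+1$ colors such that every edge of $D[U]$ can be written $vu$, where $u$ is the only neighbor of $v$ in $D[U]$ with its color.
\end{lem}
\begin{proof}
Order $U$ by $<$, by increasing weight and breaking ties arbitrarily. For $x\in U$, let $Q(x)$ be the set of $y>x$ that, in $D[U]$, are adjacent to $x$ or have a common neighbor $z<x$ with $x$.

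A geodesic contains at most five elements of $Q(x)$. Otherwise, between the first and the last of them it has at least four inner vertices of weight at least $\omega(x)$. But these two elements are joined through $x$ by a walk with at most three inner vertices, each of weight at most $\omega(x)$, which is a shortcut. Thus $|Q(x)|\le5b$.

Color $U$ in decreasing order, giving $x$ a color not used on $Q(x)\cup\bigcup_{z\in Q(x)}Q(z)$. Let $v<u$ be adjacent, and let $u'$ be another neighbor of $v$. Write $\{u,u'\}=\{x,y\}$ with $x<y$, so that $v<y$. If $v<x$, then $y\in Q(x)$. If $x<v$, then $v\in Q(x)$ and $y\in Q(v)$. In both cases $u$ and $u'$ have different colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\varepsilon<1$ and put $\delta=\varepsilon/6$. Take the network given by Lemma~\ref{lem:net}, with graph $H$, and let $k=\tw(H)$. Let $F$ be subcubic with $t\le\cw(G)/n^\varepsilon$ vertices. A spare copy of $V(G)$ supplies isolated vertices, so we assume that $F$ has none and that $t\geq1$. We have $k\geq t\,n^{11\delta/2}$. Take a flow on a set $W$ as in Lemma~\ref{lem:geo}.

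Choose $a_u\in W$ uniformly and independently for each $u\in V(F)$. Orient the edges of $F$ arbitrarily. For each edge $e=uv$, independently draw a path $P_e$ from the flow conditioned on having ends $(a_u,a_v)$. Split $E(F)$ into five matchings. The paths of one matching are independent, and each is distributed according to the flow.

A ball of radius $2$ in $D$ has $O(n^{4\delta})$ vertices. The probability $p$ that one path meets it therefore satisfies, for large $n$,
\[tp=O(t\,n^{4\delta}\log n/k)\le n^{-\delta}.\]
Let $c=\lceil2/\delta\rceil$. The probability that $c$ paths of one matching meet the ball is at most $(tp)^c\le n^{-2}$. There are $O(n)$ balls, so we can fix an outcome in which each meets at most $b=5c$ of the paths $P_e$. Color their union $U$ by Lemma~\ref{lem:point}.

Form a subdivision $F'$ of $F$ by inserting a private copy of the whole of $P_e$ into each edge $e$. Map $u\in V(F)$ to $a_u$, and map each subdivision vertex to the vertex it copies. The fibers of this map have size at most $3b$, so we may regard $V(F')$ as a subset of $U\times[3b]$. The ends of an edge of $F'$ are mapped to equal or adjacent vertices of $H$.

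Let $\Theta$ consist of the identity, the two functions of the network, and, for each color, the partial function sending $v$ to its unique neighbor of that color in $D[U]$. These are boundedly many definable functions. Every edge of $F'$ has the form $\{(v,i),(\theta(v),j)\}$ with $\theta\in\Theta$. For each edge, choose one such form and put the mark $(\theta,j)$ on $(v,i)$. These marks define exactly the edges of $F'$ on $3b$ copies of the network. The numbers of copies and colors, and all the formulas, depend only on $\varepsilon$.
\end{proof}

\part{Classes that do not transduce tree-orders}

\section{Matrices of bounded height}\label{sec:height}

We identify a matrix $M$ with rows $X$ and columns $Y$ with the corresponding bipartite graph, whose sides are marked.

\begin{defi}[Height]
A matrix is an \emph{$(\alpha,\beta)$-sum} if there are ordered partitions $X_1,\dots,X_m$ of its rows and $Y_1,\dots,Y_m$ of its columns, possibly with empty parts, such that it equals $\alpha$ on $X_i\times Y_j$ for $i<j$ and $\beta$ for $i>j$. The submatrices on $X_i\times Y_i$ are its \emph{blocks}.

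Constant matrices, including those with an empty side, have \emph{height} $0$. A matrix has height at most $d+1$ if it is a sum of blocks of height at most $d$, or if its rows, or its columns, can be split to give two matrices of height at most $d$.
\end{defi}

Height does not increase under transposition, complementation, or taking submatrices. For a graph $H$, let $\tau_H(S)$ be the least number of vertices covering all edges between $S$ and its complement.

\begin{lem}\label{lem:skel}
For every $d$ there are a constant $c$ and a transduction with the following property. From any $(0,0)$-sum $M$ of matrices of height at most $d$, it produces a graph $H$ on $X\cup Y$ that is a union of $c$ forests and satisfies $\rho_M(S)\le c\,\tau_H(S)$ for all $S$.
\end{lem}
\begin{proof}
Call a class of matrices \emph{good} if it satisfies the conclusion. To show that a class is good, it suffices to write each member as an entrywise sum of boundedly many matrices from good classes, each defined by a fixed formula with colors and padded with zeros. Indeed, rank is subadditive, and we can take the union of the graphs $H$.

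We first treat $(0,0)$-sums of \emph{chain matrices}, those whose rows have nested neighborhoods. A component with an edge has twin classes $X_1,Y_1,\dots,X_m,Y_m$, with $X_i$ adjacent to $Y_j$ exactly when $i\le j$. Mark some $x_i\in X_i$, and join it to $x_{i+1}$ and to the rest of the group $X_i\cup Y_i$. This forest is definable by comparing neighborhoods.

Suppose a vertex cover of the cut has $z$ vertices in the component. If $z=0$, the component lies on one side of the cut. Otherwise it consists of at most $z$ groups meeting the cover and at most $z+1$ intervals of groups, each lying on one side. In each of these pieces, the vertices of $S$ have at most two traces outside $S$. So the component contributes at most $2(2z+1)\le6z$ to the rank. This also settles the case $d=0$.

Let $d>0$. By the first paragraph, we may assume that all summands $B$ of $M$ fall under the same case below. If they are split, or are $(0,0)$-sums, the induction hypothesis applies at once.

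Suppose each $B$ is a $(1,1)$-sum. Merge its blocks without rows, and merge those without columns. If at most two blocks have both rows and columns, then $B$ is divided into at most $16$ submatrices of smaller height, and we are done. Otherwise each row of $B$ is at distance at most $3$ from each column of $B$. Hence the matrix $J$ indicating the pairs in the same summand is definable. Now $M=J+(M+J)$, where $J$ is a $(0,0)$-sum of constant matrices and $M+J$ is a $(0,0)$-sum of matrices of height less than $d$.

Finally, suppose each $B$ is a $(1,0)$-sum; reversing the order covers $(0,1)$-sums. Delete empty blocks and merge consecutive blocks that lack the same side. Any two consecutive blocks then contain a row and a column. The entries involving the first two or last two blocks form boundedly many submatrices of smaller height, so only the middle part remains. Using the outer blocks, we see that a middle row and a middle column are in the same summand exactly when they are at distance at most $3$.

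Color the blocks by their index modulo $5$. For such a pair $x,y$ with different colors, write $x\to y$ if $M(x,y)=1$ and $y\to x$ otherwise. Arrows increase the index. Such a pair with equal colors lies in different blocks exactly when a directed path of length $3$ joins it. So the block-diagonal part is definable. It is a $(0,0)$-sum of matrices of smaller height, and the remainder is a $(0,0)$-sum of chain matrices.
\end{proof}

\section{Colorings of bounded diameter}\label{sec:local}

\begin{lem}\label{lem:local}
Suppose that all weakly sparse transductions of a class $\mathscr K$ have bounded tree-width. Then there are $c$ and $L$ such that every $K\in\mathscr K$ has a $c$-coloring in which any two vertices of a monochromatic component are at distance at most $L$ in $K$.
\end{lem}
\begin{proof}
Consider the transduction that chooses disjoint sets $A$ and $B$, marks some of their vertices, and keeps the edges inside $A$, inside $B$, and between marked vertices. Its outputs of maximum degree at most $5$ have bounded tree-width. So some connected subcubic graph $F$ on $[t]$, with $t\geq2$, is a minor of none of them.

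Put $d_i=2^i$, and fix a root in each connected induced subgraph of $K$. For a vertex $v$, let $K_1(v)$ be its component. Given $K_i(v)$, let $\lambda_i$ be the distance from the root in this graph and put $b_i(v)=\lfloor\lambda_i(v)/d_i\rfloor$. Let $K_{i+1}(v)$ be the component of $v$ in the subgraph induced by
\[\{u\in K_i(v):|\lfloor\lambda_i(u)/d_i\rfloor-b_i(v)|\le1\}.\]
It contains every path of $K_i(v)$ of length at most $d_i$ starting at $v$.

Color $v$ by the parities of $b_1(v),\dots,b_t(v)$. By induction on $i$, adjacent vertices of the same color have the same $K_i$ and the same $b_i$. So these data are constant on a monochromatic component $C$.

Suppose $C$ has diameter more than $L$ in $K$, where $L$ is large in terms of $t$. Then $b_i\geq3$ for all $i$. As $C$ is connected, it contains vertices $v_e$, for $e\in E(F)$, pairwise at distance more than $10d_t$.

For each end $i$ of $e$, take a shortest path in $K_i$ from $v_e$ to the root. Its \emph{tail} is the initial part on which $\lambda_i\geq(b_i-1)d_i-1$, and has length at most $2d_i$. Let $A_i$ be the union, over the edges $e$ at $i$, of the remaining parts. It is connected, lies in $K_i$, and neither meets nor has a neighbor in $K_{i+1}$. So the sets $A_i$ are pairwise disjoint and nonadjacent.

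A tail in $K_i$ avoids $A_j$ for $j\le i$. It also avoids $A_j$ for $j>i$. Indeed, its last vertex is outside $K_{i+1}$, and the others form a path of $K_{i+1}$ from $v_e$ of length less than $d_{i+1}$, which therefore lies in $K_{t+1}$. Let $B_e$ be the union of the two tails from $v_e$. Mark the last vertex of each tail and the next vertex of its path. Tails and marked vertices belonging to different edges of $F$ are disjoint and nonadjacent.

Shrink each $A_i$ and each $B_e$ to a minimal connected set containing its at most three marked vertices. Every leaf of every spanning tree of such a set is marked, so the set induces a subcubic graph. With $A=\bigcup A_i$ and $B=\bigcup B_e$, the transduction now outputs a graph of maximum degree at most $5$ that has $F$ as a minor, a contradiction.
\end{proof}

\section{Bounding the height}\label{sec:char}

\begin{lem}\label{lem:height}
Let $\Mm$ be a class of matrices that does not transduce all finite tree-orders, and whose weakly sparse transductions all have bounded tree-width. Then $\Mm$ has bounded height.
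\end{lem}
\begin{proof}
Note that $\Mm$ is monadically dependent. Suppose $M_n\in\Mm$ has height at least $n$, and let $M$ be a nonprincipal ultraproduct of the $M_n$. A \emph{rectangle} is a pair $(X,Y)$ of internal sets of rows and columns, that is, an ultraproduct of submatrices. It is \emph{small} if their heights are bounded on a set in the ultrafilter, and \emph{large} otherwise. Neighborhoods are taken inside the rectangle under discussion. We use three observations.
\begin{itemize}
\item Subrectangles of small rectangles are small. If the sides of a large rectangle are covered by finitely many internal sets, one of the resulting subrectangles is large.
\item If a large rectangle is an ultraproduct of sums, then choosing a block of greatest height in each gives a large subrectangle.
\item By \L o\'s's theorem, $\Mm$ transduces any family of finite structures defined in $M$ by fixed formulas from boundedly many internal colors.
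\end{itemize}

An \emph{inversion} in $(X,Y)$ is a triple $(x,y,y')\in X\times Y\times Y$ such that $x\in N(y')\setminus N(y)$ and $(N(y)\setminus N(y'),Y)$ is large. Having no inversion passes to subrectangles.

\begin{claim}\label{cl:inv}
Every large rectangle has a large subrectangle without inversions.
\end{claim}
\begin{clproof}
Suppose all large subrectangles of some large rectangle have inversions. Each of them, say $(X,Y)$, then has a column $z$ with both $(N(z),Y)$ and $(X\setminus N(z),Y)$ large. For otherwise, divide the columns $z$ according to which of these two rectangles has smaller height. This division is internal, and neither part has an inversion.

We now choose, level by level, nested large rectangles $(X_u,Y_u)$ for $u\in2^{<\omega}$, each with an inversion $(x_u,y_u,y_u')$ and a column $z_u$, such that
\begin{enumerate}
\item[(a)] $X_{u0}\cup X_{u1}\subseteq N(y_u)\setminus N(y'_u)$;
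\item[(b)] $z_u$ is $0$ on $X_{u0}$ and $1$ on $X_{u1}$;
\item[(c)] $x_v$ is constant on $Y_u$ whenever $|v|<|u|$.
\end{enumerate}

Consider finite binary trees equipped with a linear extension of the ancestor order, called \emph{time}. The \emph{position} of a pair of nodes records whether they are equal, or one lies in the left or right subtree of the other, or they are incomparable. In the last case it also records which is on the left and which is earlier. Color each pair $(u,v)$ in $2^{<\omega}$ by the entries of $x_v$ on $y_u,y_u',z_u$.

Milliken's theorem \cite{Mil} states that every finite coloring of the strong subtrees of $2^{<\omega}$ of a fixed finite height is constant inside some infinite strong subtree. Applying it to heights at most $3$, we get a strong subtree in which the color of a pair on different levels, or of a pair $(u,u)$, depends only on its position (with levels as time) and on the direction taken by the later node at the level of the earlier one. Embed a finite tree in it by sending the node of time $j$ to level $j$, using direction $0$ except at the levels of its ancestors. Then, simultaneously for all finite trees, colors depend only on positions.

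For incomparable $u$ and $v$, the entry $M(x_v,y_u)$ does not depend on time. Suppose it does, say for $v$ on the left of $u$. Below the left child of a root, put a full binary tree with $n$ leaves, and attach a chain $v_{a,1},\dots,v_{a,n}$ below its $a$th leaf. On the right of the root, put a chain $u_1,\dots,u_n$. Let time run through all nodes outside the chains, then all $v_{a,1}$, then $u_1$, then all $v_{a,2}$, then $u_2$, and so on. By (b), two of the rows $x_{v_{a,b}}$ have the same trace on the columns $z_w$ of the inner nodes of the full tree exactly when they have the same $a$. They have the same trace on $y_{u_1},\dots,y_{u_n}$ exactly when they have the same $b$. This is a grid pattern of arbitrary order, which is impossible. The same argument applies to $y'_u$.

By (c), $y_u$ and $y_u'$ therefore agree on $x_v$ for all $v$ incomparable with $u$. Let the common value be $\lambda$ when $v$ is on the left and $\mu$ when it is on the right. Embed an arbitrary finite rooted tree into a binary tree so that all descendants of a node lie in its left subtree. For a constant $a\in\mathbb F_2$, we get the following entries.
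\[
\begin{array}{c|ccccc}
v&\text{ancestor of }u&u&\text{descendant of }u&\text{left}&\text{right}\\\hline
M(x_v,y_u)&a&0&1&\lambda&\mu\\
M(x_v,y'_u)&a&1&0&\lambda&\mu
\end{array}
\]
Complementing $M$ and exchanging $y$ with $y'$ preserves the form of this table.

If $\lambda=\mu$, we may assume that both are $0$. Give each node a private leaf as a child. On the rows indexed by leaves, the trace of $y_u$ is then the set of leaves below $u$. Inclusion of these traces defines the tree-order.

If $\lambda\ne\mu$, we may assume $a=0$. For one of the two preorder traversals $<$, the column $y_u$ is adjacent to $x_v$ exactly when $v>u$. So $<$ is definable on the rows $x_v$. Among the columns $y'$, the column $y_u'$ is the one whose first neighbor is $x_u$. The descendants of $u$ are the nodes $v>u$ with $M(x_v,y_u')=0$. In both cases $\Mm$ transduces all tree-orders, a contradiction.
\end{clproof}

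Inside $(X,Y)$, call an internal set $Z$ of vertices \emph{negligible} if $(Z\cap X,Y)$ and $(X,Z\cap Y)$ are small. Finite unions of negligible sets are negligible. Deleting a negligible set from a large subrectangle leaves it large.

\begin{claim}\label{cl:negl}
Up to complementing $\Mm$, there is a large rectangle in which all neighborhoods are negligible.
\end{claim}
\begin{clproof}
By Claim~\ref{cl:inv}, there is a large rectangle $(X,Y)$ such that neither it nor its transpose has an inversion. Join two columns if their neighborhoods are incomparable under inclusion. The neighborhoods of joined columns differ by a negligible set. This graph is definable, so Lemma~\ref{lem:local} applies in each factor. Choose a color class $Y'$ with $(X,Y')$ large.

In each factor, order $Y'$ by inclusion of neighborhoods, breaking ties arbitrarily. A finite poset is the linear sum of the components $Y_1,\dots,Y_m$ of its incomparability graph. Let $X_i$ consist of the rows whose first neighbor is in $Y_i$, and let the rows without neighbors form a last block. This presents $(X,Y')$ as a $(1,0)$-sum, so some block is large. Its columns are at bounded distance, and hence pairwise differ on negligible sets. Restrict the rows, keeping the rectangle large, so that one of these columns has a constant value $\alpha$. Now every column equals $\alpha$ outside a negligible set.

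Repeating this with the transpose, we may also assume that every row equals some $\beta$ outside a negligible set. Suppose $\alpha\ne\beta$, say $\alpha=0$ and $\beta=1$. By the minimax theorem, each factor has a distribution on the columns giving each row's neighborhood mass at least $1/2$, or a distribution on the rows giving each column's non-neighborhood mass at least $1/2$. Monadic dependence bounds the VC-dimension. By the $\varepsilon$-net theorem \cite{HW}, boundedly many neighborhoods of columns cover all rows, or boundedly many non-neighborhoods of rows cover all columns. Either makes the rectangle small. Hence $\alpha=\beta$.
\end{clproof}

Work inside the rectangle given by Claim~\ref{cl:negl}. We regard a ball as the rectangle that it induces. Balls of radius at most $2$ are small. On the other hand, there is $r$ such that every large subrectangle $R$ contains a large ball of radius $r$, with distances measured in $R$. To see this, apply Lemma~\ref{lem:local} to the graph joining rows with a common neighbor in $R$. Some color class of rows gives a large subrectangle. It is the $(0,0)$-sum of its components, and each component lies in a ball of $R$ of radius $2L+1$.

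Choose the least $r$ for which this property holds inside some large subrectangle. Then $r\geq3$. By minimality, that subrectangle contains a large $R_0$ in which all balls of radius $r-1$ are small. Its balls of radius $r-2$ are then negligible in $R_0$, since their neighbors lie in small balls.

Given $R_i$, choose a vertex $v_i$ whose ball of radius $r$ in $R_i$ is large. Let $R_{i+1}$ consist of the vertices at distance $r-1$ or $r$ from $v_i$ in $R_i$. It is large, contains no neighbor of $v_i$, and has one side at distance exactly $r-1$ from $v_i$. Choose $2t$ indices $i$ for which this is the same side, and let $m$ exceed them all.

Choose $w_1,w_2,\dots$ successively on that side of $R_m$. For each chosen $i$, let $\ell_{a,i}$ be the neighbor of $v_i$ on a shortest path of $R_i$ from $v_i$ to $w_a$. Call two vertices \emph{close} if their distance in $R_0$ is at most $r-2$. Then $\ell_{a,i}$ is close to $w_a$. By negligibility, we can choose $w_a$ close to no $\ell_{b,i}$ with $b<a$.

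By Ramsey's theorem, we may assume that the trace of $\ell_{b,i}$ on the chosen vertices $v_j$ depends only on $i$. This trace determines $i$, as its first member is $v_i$. We may also assume that whether $\ell_{b,i}$ is close to $w_a$, for $a<b$, depends only on $i$. Keep $t$ indices with the same answer. The set of $a$ such that $w_a$ is close to $\ell_{b,i}$ is then always $\{b\}$ or always $\{1,\dots,b\}$. So the vertices $\ell_{b,i}$ with $b\le t$ form a grid pattern of order $t$, defined by formulas independent of $t$. This contradicts monadic dependence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The forward implication follows from the facts recalled in Section~\ref{sec:prelim}. For the converse, the adjacency matrices of the graphs in $\Cc$ form a transduction of $\Cc$, so they have bounded height by Lemma~\ref{lem:height}. Apply Lemma~\ref{lem:skel} to the matrix of $G\in\Cc$, and identify the row and the column of each vertex. This gives a graph $H$ on $V(G)$ of bounded degeneracy with $\rho_G(S)\le2c\,\tau_H(S)$ for all $S$. These graphs $H$ form a weakly sparse transduction of $\Cc$, so they have bounded tree-width. By Fact~\ref{fact:sep}, $\rw(G)\le2c(\tw(H)+1)$.
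\end{proof}

\part{Applications}

\section{Walls and subpolynomial width}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:walls}]
If $\Cc$ is not monadically dependent, it transduces all graphs. Otherwise, apply Theorem~\ref{thm:main} with $\varepsilon=\alpha/2$ to its hereditary closure, which is a transduction of $\Cc$.
\end{proof}

There are subcubic graphs of every order $t$ with tree-width $\Omega(t)$ \cite{GM}, and subdividing does not decrease tree-width. Theorem~\ref{thm:main} thus gives the following.

\begin{cor}\label{cor:tw}
If $\Cc$ is monadically dependent and $G\in\Cc$ has $n\geq n_0(\Cc,\varepsilon)$ vertices, then $\mathsf T_\varepsilon(G)$ contains a subcubic graph $H$ with $\cw(G)=O\bigl(n^\varepsilon(\tw(H)+1)\bigr)$.
\end{cor}

For the reverse inequality we use a theorem of Dreier, M\"ahlmann and Toru\'nczyk. The \emph{$q$-type} of a vertex over $U$ is the set of formulas of quantifier rank at most $q$, with parameters in $U$, that it satisfies.

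\begin{thm}[\cite{MC}]\label{thm:types}
For a monadically dependent class $\Cc$ and a fixed $q$, the vertices of any $G\in\Cc$ have at most $(|U|+2)^{O(1)}$ distinct $q$-types over any $U\subseteq V(G)$.
\end{thm}

This extends to graphs with boundedly many colors, by representing each color as the neighborhood of a new vertex placed in $U$.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The implication (2)$\Rightarrow$(3) is immediate, and (3)$\Rightarrow$(1) follows from Corollary~\ref{cor:tw}, as $\varepsilon$ is arbitrary.

For (1)$\Rightarrow$(2), let $H\in\mathsf T(G)$ be $K_{t,t}$-free. Adjacency in $H$ between given copies of two vertices is expressed in a coloring of $G$ by a formula of some fixed quantifier rank $q$. Let $(S,V(G)\setminus S)$ be a cut of a decomposition of width $k=\rw(G)$. Let $U$ consist of a row basis and a column basis of the matrix of this cut, and add $S$ as a color.

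Suppose $u,u'\in S$ have the same $q$-type over $U$. Then $(u,v)$ and $(u',v)$ satisfy the same formulas of rank $q$, for every $v\notin S$. Indeed, in the Ehrenfeucht--Fra\"iss\'e game, Duplicator copies moves outside $S$ and answers moves in $S$ by her strategy for $u$ and $u'$. Matched vertices of $S$ have the same trace on $U$, and hence the same neighbors outside $S$. The same holds with the two sides exchanged.

By Theorem~\ref{thm:types}, each side of the corresponding cut of $H$ therefore splits into $(k+2)^{O(1)}$ classes of vertices with equal traces on the other side. As $H$ is $K_{t,t}$-free, the classes with fewer than $t$ elements cover all crossing edges. Keeping clones together, we obtain a decomposition of $V(H)$ in which every cut has $\tau_H\le(k+2)^{O(1)}$. Tree-width is at most three times the largest such value \cite{JST}. Hence $\tw(H)\le(\cw(G)+2)^{O(1)}\le|G|^{o(1)}$.
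\end{proof}

\end{document}
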